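\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{qsn}[thm]{Question}

\def\C{\mathbb C}
\def\P{\mathbb P}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\cN{\mathcal N}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\ka{\kappa}
\def\la{\lambda}
\def\om{\omega}
\def\nd{\textnormal d}
\def\PD{\textnormal{PD}}
\def\lra{\longrightarrow}
\def\ti#1{\widetilde{#1}}
\begin{document}

\title{Symplectic Six-Manifolds\\ with Nef and Big First Chern Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We construct closed symplectic six-manifolds whose first Chern class has positive cube
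and is represented by a smooth limit of symplectic forms.
Unlike weak Fano varieties and symplectic four-manifolds with the analogous property,
they need not be uniruled, realize every finitely presented fundamental group,
and have unbounded Chern numbers.
The last section contains examples and discusses the monotone case, which we do not settle.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{intro_sec}

A complex Fano manifold is covered by rational curves, is simply connected,
has Todd genus~1, and belongs to one of finitely many families in its dimension.
The symplectic counterparts of Fano manifolds are the monotone manifolds,
i.e.~those with $c_1(X)=[\om]$.
They are all diffeomorphic to Fano manifolds in real dimension~4 \cite{Liu,OO},
but not in real dimension~12 \cite{Rez,FP}.
Fine and Panov~\cite{FP} ask for the lowest dimension in which non-K\"ahler examples appear,
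in particular whether it is~6, and for the lowest dimension in which $c_1^n$ is unbounded.
In this paper, we answer both questions for the symplectic analogue of the weaker condition
that $c_1$ is nef and big.
The answer is~6, and all four properties above fail in this dimension;
see Theorems~\ref{main_thm} and~\ref{ruled_thm}.
For example, the blowup of a six-torus along a suitable symplectic surface of genus~2
satisfies this condition.

\begin{dfn}\label{WF_dfn}
A closed connected symplectic $2n$-manifold $(X,\om)$ is \textsf{weak Fano} if $c_1(X)^n>0$ and
there is a smooth family $(\om_s)_{s\in[0,1]}$ of closed 2-forms on~$X$ such that
$$\om_1=\om, \qquad \om_s~\textnormal{is symplectic for all}~s>0, \qquad
[\om_0]=c_1(X)\in H^2(X;\R).$$
\end{dfn}

This condition depends only on the deformation class of~$\om$.
Every monotone manifold satisfies it.
So does every projective manifold with $-K_X$ nef and big,
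since $c_1(X)$ then has a semi-positive representative by the basepoint-free theorem.
Following~\cite{HLR}, we call $(X,\om)$ \textsf{uniruled} if it has a nonzero
genus~0 Gromov-Witten invariant of nonzero degree with a point insertion.

Projective manifolds with $-K_X$ nef and big retain the four properties of Fano manifolds.
They are rationally connected~\cite{Zhang}, and thus simply connected and uniruled.
Their Todd genus, which is $c_1c_2/24$ for a threefold, equals~1 by Kawamata-Viehweg vanishing.
Such threefolds are bounded~\cite{KMMT} and satisfy $c_1^3\le72$ \cite{Pr}.

Nothing new occurs among symplectic four-manifolds either.
If $X$ is a weak Fano four-manifold, then $c_1(X)\cdot[\om_s]>0$ for small~$s$,
and so $X$ is rational or ruled by \cite{Liu,OO}.
Since $c_1(X)^2>0$, it is diffeomorphic to a del Pezzo surface.

The numbers $c_1^3$ and $c_3$ are even for every closed almost complex six-manifold.
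We show that the only other restriction on this pair is the one built into Definition~\ref{WF_dfn}.

\begin{thm}\label{main_thm}
Suppose $G$ is a finitely presented group and $a,c\in2\Z$ with $a>0$.
There exists a weak Fano symplectic six-manifold $(X,\om)$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $\pi_1(X)\approx G$;
\item $c_1(X)^3=a$, $c_1(X)c_2(X)=0$, and $c_3(X)=c$;
\item $(X,\om)$ is not uniruled.
\end{enumerate}
\end{thm}

The remaining Chern number is unbounded as well, and boundedness already fails
among the blowups of~$\P^3$.

\begin{thm}\label{ruled_thm}
Suppose $G$ is a finitely presented group and $M\in\Z$.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{bundle_it} There exists a weak Fano $S^2$-bundle $X$ over a symplectic four-manifold such that
$$\pi_1(X)\approx G, \qquad c_1(X)^3\ge M, \qquad c_1(X)c_2(X)\ge M.$$
\item\label{P3_it} There exists a connected symplectic surface in $\P^3$ so that
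the blowup $X$ of $\P^3$ along it is weak Fano and satisfies
$c_1(X)^3\ge M$ and $b_3(X)\ge M$.
\end{enumerate}
\end{thm}

The limiting forms $\om_0$ we construct are degenerate.
Thus, we do {\it not} answer the questions of~\cite{FP} for monotone six-manifolds.
The manifolds of Theorem~\ref{ruled_thm}\ref{P3_it} have $b_2=2$,
while a weak Fano six-manifold with $b_2=1$ is monotone after rescaling.
Our results show that a proof of any of the four properties for monotone six-manifolds
would have to break down under the passage to a smooth limit of symplectic forms.
Proposition~\ref{GW_prp} gives examples which in addition
have $c_1>0$ on every nonzero curve class detected by Gromov-Witten theory.

The strongest rigidity statements for monotone six-manifolds assume a symmetry.
Lindsay and Panov~\cite{LP} show that those with a nontrivial Hamiltonian circle action
are simply connected and have $c_1c_2=24$.
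The manifolds of Theorem~\ref{ruled_thm}\ref{bundle_it} carry such an action,
and so neither conclusion extends to the weak Fano case.
In the other direction, Wu~\cite{Wu} constructs aspherical symplectic $2n$-manifolds
with $c_1\cdot[\om]^{n-1}>0$ for every $n\ge5$.
The class $c_1$ in these examples is pulled back from the base of a fibration,
and thus $c_1^n=0$.
If no positivity is imposed on~$c_1$, arbitrary fundamental groups are realized by Gompf~\cite{Go}
and arbitrary Chern numbers of six-manifolds by Halic~\cite{Ha}.

Our approach is to write $c_1(X)$ as a combination of disjoint symplectic hypersurfaces
and to move the class of a very small symplectic form by this combination.
A hypersurface with a positive coefficient is handled by the inflation of~\cite{LM}.
This can be continued indefinitely along the lines of symplectic forms on tori and K3 surfaces
used by Karshon~\cite{Ka} and Lin~\cite{Lin} to obtain Duistermaat-Heckman measures
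that are not log-concave.
The hypersurfaces with negative coefficients are tori.
Subtracting them destroys very little volume, which we restore by adding a cutoff version of
the real part of a holomorphic 2-form.
This is a local form of the large size of the symplectic cones of torus fibrations
found in \cite{Ge,DL}.

Section~\ref{overview_sec} deduces Theorems~\ref{main_thm} and~\ref{ruled_thm}\ref{bundle_it}
from four propositions.
The first three are local and are established in Section~\ref{local_sec}.
The fourth supplies the manifolds to be modified and is established in Section~\ref{sum_sec}.
In Section~\ref{eg_sec}, we prove Theorem~\ref{ruled_thm}\ref{P3_it} and return to the monotone case.

\section{Overview of the proof}
\label{overview_sec}

Let $\T^k=\R^k/\Z^k$.
We abbreviate $\nd x_i\wedge\nd x_j$ as $\nd x_{ij}$.
For a closed symplectic submanifold $D$ of a symplectic manifold~$X$, we denote
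by $\cN_XD$ its normal bundle and by $\PD_X(D)$ its Poincar\'e dual.

Two closed 2-forms $w$ and $\nu$ on an oriented four-manifold $D$ form a \textsf{definite pair} if
$$(xw+y\nu)^2>0\quad\textnormal{everywhere on}~D \qquad\forall~(x,y)\in\R^2-\{0\}.$$
If $D$ is compact, this condition is preserved by $C^0$-small changes in~$w$.

\begin{prp}\label{infl_prp}
Suppose $D$ is a closed four-dimensional symplectic submanifold of a symplectic six-manifold $(X,\om)$
and $\nu$ is a closed 2-form representing $c_1(\cN_XD)$ such that $(\om|_D,\nu)$ is a definite pair.
Every neighborhood of $D$ contains the support of a closed 2-form $\tau$ representing $\PD_X(D)$
such that $\om+T\tau$ is symplectic for all $T\ge0$.
\end{prp}

We create such submanifolds by blowing up.
The next statement records the form of the construction of~\cite{Mc} that we need.

\begin{prp}\label{blowup_prp}
Suppose $C\subset D$ are closed symplectic submanifolds of dimensions 2 and~4 of
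a symplectic six-manifold $(X,\om)$.
The symplectic blowup $\pi\!:\ti X\lra X$ along $C$ can be constructed so that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item its symplectic form is $\pi^*\om+\de\rho$, where $\rho$ is a closed form supported over
a given neighborhood of~$C$ and $\de>0$ is any sufficiently small number;
\item $\pi$ restricts to a diffeomorphism from the proper transform $\ti D$ to $D$, and
\begin{equation}\label{blowup_e}
c_1(\ti X)-\PD_{\ti X}(\ti D)=\pi^*\big(c_1(X)-\PD_X(D)\big), \quad
c_1\big(\cN_{\ti X}\ti D\big)=c_1(\cN_XD)-\PD_D(C).
\end{equation}
\end{enumerate}
\end{prp}

In particular, the induced form on $\ti D\approx D$ converges smoothly to $\om|_D$ as $\de\lra0$.
By~\cite{Mc}, the blowup along a connected surface~$C$ preserves $\pi_1$ and increases
$b_2$, $b_3$, and the Euler characteristic~$\chi$ by $1$, $b_1(C)$, and $\chi(C)$, respectively.

We next describe the regions that allow us to subtract a torus from a symplectic class. Let
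\begin{gather*}
I=\big(\tfrac18,\tfrac38\big)\cup\big(-\tfrac38,-\tfrac18\big)\subset\T^1, \qquad
U=(I\times\T^1)\cup(\T^1\times I)\subset\T^2,\\
R=(\T^2\times U)\big/\!\sim, \qquad (x,u)\sim(-x,-u).
\end{gather*}
Since $U$ contains no 2-torsion points, $R$ is a manifold.
For $p,q>0$, it carries the symplectic form
$$\om_{p,q}=p\,\nd x_{12}+q\,\nd u_{12}\,.$$
The \textsf{core} of $R$ is the image of the torus $\T^2\times\{(\frac14,\frac14)\}$.

A \textsf{block} in a symplectic four-manifold is an open subset identified with $(R,\om_{p,q})$
for some $p,q>0$.
A \textsf{block} in a symplectic six-manifold is an open subset identified with the product
of some $(R,\om_{p,q})$ and a symplectic two-torus; its core is the product of the core of~$R$ with this torus.

\begin{prp}\label{block_prp}
There exist closed compactly supported 2-forms $\be$, $\theta$, and $\la$ on $R$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
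\item $\be$ is Poincar\'e dual to the core, the class of $\la$ in $H_c^2(R;\R)$ is rational, and
$$\be^2=0, \qquad \be\wedge\la=0, \qquad \int_R\la^2=1;$$
\item for all $p,q>0$ and $\ka\in\R$, there exists $s_0>0$ so that the form
\begin{equation}\label{block_e}
s^3\om_{p,q}+rs\,\theta-r^2\ka\,\be+t\la
\end{equation}
is symplectic for all $s\in(0,s_0]$, $r\in[0,1]$, and $t\in\R$.
\end{enumerate}
\end{prp}

Given a collection of blocks indexed by $j$, we denote by $\be_j$, $\theta_j$, and $\la_j$
the corresponding forms on the $j$-th block, extended by zero to the ambient manifold.

\begin{prp}\label{sum_prp}
Let $G$ be a finitely presented group.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item\label{B_it} For every $M\in\Z$, there exists a closed connected symplectic four-manifold $B$
containing disjoint blocks with cores $T_0,\ldots,T_m$ such that
$$\pi_1(B)\approx G, \quad \chi(B)\ge M, \quad
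c_1(B)=-\sum_{j=0}^m\ka_j\PD_B(T_j)\quad\textnormal{with}~\ka_j\in\Z^+.$$
\item\label{Z_it} For every $k\in\Z^+$, there exists a closed connected symplectic six-manifold $Z$
containing disjoint blocks with cores $F_0,\ldots,F_m$ such that
$$\pi_1(Z)\approx G, \quad \chi(Z)=72k, \quad
c_1(Z)=-\sum_{j=0}^m\ka_j\PD_Z(F_j)\quad\textnormal{with}~\ka_j\in\Z^+.$$
It is not uniruled.
It contains a torus $F=\T^4$ which has trivial normal bundle, is disjoint from the closures of the blocks,
is homologous to~$F_0$, and inherits the symplectic form
$$w=3\,\nd x_{12}+\nd x_{34}\,.$$
\end{enumerate}
\end{prp}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{main_thm}}}]
Choose $k\in\Z^+$ with $72k>c$ and set $d=(72k-c)/2\in\Z^+$.
Let $Z$ and $(F,w)$ be as in Proposition~\ref{sum_prp}\ref{Z_it}.
For $i\in\Z$, the subtori
$$P_i=\{x_1=0,~x_2+ix_3=0\} \qquad\textnormal{and}\qquad Q=\{x_1+x_4=0,~x_2=0\}$$
of $F$ are parametrized by $(x_3,x_4)$, and $w$ restricts to $\nd x_{34}$ on each of them.
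They are thus symplectic, with
$$\PD_F(P_i)=[\nd x_{12}+i\,\nd x_{13}] \qquad\textnormal{and}\qquad
\PD_F(Q)=[\nd x_{12}+\nd x_{42}].$$
The tori $P_d$ and $Q$ meet transversely and positively at $d$ points.
We make these intersections orthogonal by \cite[Lemma~2.3]{Go} and smooth them out.
The result is a connected symplectic surface $C_1\subset F$ with $\chi(C_1)=-2d$.
Let $C_2=P_{a/2-d}$.

The class $-\PD_F(C_1)-\PD_F(C_2)$ is represented by the constant form
$$\nu=-\Big(3\,\nd x_{12}+\frac a2\,\nd x_{13}+\nd x_{42}\Big).$$
Relative to the volume form $\nd x_{12}\wedge\nd x_{34}$,
\begin{equation}\label{gram_e}
w^2=6, \qquad w\wedge\nu=-3, \qquad \nu^2=a.
\end{equation}
Since $6a-9>0$, the pair $(w,\nu)$ is definite.

We blow up $Z$ along $C_1$ as in Proposition~\ref{blowup_prp}, away from the blocks.
If the parameter $\de$ is small, $C_2$ is a symplectic surface in the proper transform of~$F$.
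We then blow up along~$C_2$ in the same way.
Denote the resulting manifold by $(X,\om)$ and the final proper transform of $F$ by~$D$.
By~\eqref{blowup_e}, the form $\nu$ represents $c_1(\cN_XD)$.
If both blowup parameters are small enough, the pair $(\om|_D,\nu)$ is still definite.

Since $F$ is homologous to $F_0$, the first identity in~\eqref{blowup_e} gives
\begin{equation}\label{c1X_e}
c_1(X)=\PD_X(D)-\sum_{j=0}^m\ka_j'\PD_X(F_j),
\end{equation}
where $\ka_0'=\ka_0+1$ and $\ka_j'=\ka_j$ for $j>0$.
Let $\tau$ be a form as in Proposition~\ref{infl_prp} with support disjoint from the blocks. Define
$$\om_{s,r}=s^3\om+r\tau+\sum_{j=0}^m\big(rs\,\theta_j-r^2\ka_j'\be_j\big).$$
Outside of the blocks, this form is a positive multiple of $\om+(r/s^3)\tau$.
On each block, it is the sum of a form~\eqref{block_e} with $t=0$ and an area form on~$\T^2$.
By Propositions~\ref{infl_prp} and~\ref{block_prp}, there is thus $s_0>0$ so that $\om_{s,r}$ is symplectic
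for all $s\in(0,s_0]$ and $r\in[0,1]$.
Since $\om_{s,0}=s^3\om$, all these forms are deformation equivalent to~$\om$.
The family $\om_{s,1}$ is polynomial in~$s$, and $[\om_{0,1}]=c_1(X)$ by~\eqref{c1X_e}.

The hypersurfaces in~\eqref{c1X_e} are disjoint, and each $F_j$ has trivial normal bundle. Thus,
$$c_1(X)^3=\int_D\nu^2=a>0,$$
and $(X,\om)$ is weak Fano.
Each hypersurface $V$ in~\eqref{c1X_e} is a four-torus with a symplectic form deformation equivalent to a constant one.
Therefore,
$$c_2(X)|_V=c_2(V)+c_1(V)c_1(\cN_XV)=0,$$
and so $c_1(X)c_2(X)=0$. Furthermore,
$$\pi_1(X)\approx\pi_1(Z)\approx G, \qquad c_3(X)=\chi(Z)+\chi(C_1)+\chi(C_2)=72k-2d=c.$$
By the main theorem of~\cite{HLR}, a symplectic blowup of a closed symplectic manifold is uniruled
if and only if the original manifold is.
Since $Z$ is not uniruled, neither is~$X$.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{ruled_thm}\ref{bundle_it}}}]
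We can assume that $M>0$.
Let $(B,\om_B)$ be as in Proposition~\ref{sum_prp}\ref{B_it} and
$$\sigma_s=s^3\om_B+\sum_{j=0}^m\big(s\,\theta_j-\ka_j\be_j\big).$$
In particular, $[\sigma_0]=c_1(B)$.
By Proposition~\ref{block_prp}, there is $s_0>0$ so that $\sigma_s+t\la_0$ is symplectic
and deformation equivalent to $\om_B$ for all $s\in(0,s_0]$ and $t\in\R$.

Choose $\ell\in\Z^+$ so that $\ell\la_0$ has integer periods and $2\ell^2\ge M$.
Let $P\lra B$ be a principal $\T^1$-bundle with a connection 1-form $\al$ such that $\nd\al=\ell\la_0$.
Collapsing the circle fibers in the boundary of $P\times[-1,1]$, we obtain an $S^2$-bundle $X\lra B$
with two sections $B_{\pm}$.
In particular, $\pi_1(X)\approx G$.
With $t$ denoting the coordinate on $[-1,1]$, the closed form
\begin{equation}\label{bundle_e}
\om_s\equiv\sigma_s+\nd(t\al)=\nd t\wedge\al+(\sigma_s+t\ell\la_0)
\end{equation}
is smooth on $X$; it is the usual coupling form for the rotation action on~$S^2$.
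It is symplectic for $s\in(0,s_0]$, and $c_1(X)=v+c_1(B)$, where $v$ is the first Chern class of
the vertical tangent bundle.

The classes $v$ and $[\nd(t\al)]$ both evaluate to~2 on the fibers.
They both restrict to $c_1(\cN_XB_-)=-[\nd\al]$ on~$B_-$; see~\eqref{nbhd_e}.
Thus, they are equal and $[\om_0]=c_1(X)$.
Since $\sigma_0^2=0$ and $\sigma_0\wedge\la_0=0$,
$$c_1(X)^3=3\int_{-1}^1\!\nd t\int_B(\sigma_0+t\ell\la_0)^2=2\ell^2\ge M.$$
Thus, $X$ is weak Fano.
Since $v^2$ is pulled back from $B$ and $c_1(B)^2=0$,
$$c_1(X)c_2(X)=\big(v+c_1(B)\big)\big(c_2(B)+v\,c_1(B)\big)=2\chi(B)\ge M.\qedhere$$
\end{proof}

\section{Proofs of Propositions~\ref{infl_prp}-\ref{block_prp}}
\label{local_sec}

\subsection{Inflation and blowups}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{infl_prp}}}]
Let $w=\om|_D$.
Fix a Hermitian metric on $\cN_XD$ and let $h(z)=\pi|z|^2$.
Since $\nu$ represents $c_1(\cN_XD)$, there is a connection 1-form $\al$ on the complement of the zero section,
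of period~1 on the circle fibers, such that $\nd\al=-\nu$.
By the Symplectic Neighborhood Theorem, a neighborhood of $D$ in $X$ is identified
with $\{h<\epsilon\}$ for some $\epsilon>0$ so that
\begin{equation}\label{nbhd_e}
\om=w+\nd(h\al)=\nd h\wedge\al+(w-h\nu).
\end{equation}
We can take $\epsilon$ as small as we like.

Let $f\!:[0,\epsilon)\lra[0,1]$ be a smooth non-increasing function which equals 1 near~0 and
vanishes near~$\epsilon$. The form
$$\tau\equiv-\nd\big(f(h)\al\big)=-f'(h)\,\nd h\wedge\al+f(h)\nu$$
equals $\nu$ near $D$ and so extends smoothly over~$D$.
It is closed, is compactly supported, and integrates to~1 over the fibers.
Thus, it represents $\PD_X(D)$. For $T\ge0$,
$$\om+T\tau=\big(1-Tf'(h)\big)\nd h\wedge\al+\big(w+(Tf(h)-h)\nu\big).$$
The first term is a positive area form on the vertical tangent spaces and is annihilated by the horizontal vectors.
The second term is annihilated by the vertical vectors.
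It is nondegenerate on the horizontal spaces because $(w,\nu)$ is a definite pair.
\end{proof}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{blowup_prp}}}]
By a normal form as in~\eqref{nbhd_e}, a neighborhood of $D$ carries a Hamiltonian circle action with fixed locus~$D$.
Let $P\lra C$ be the principal $\T^2$-bundle of unit frames of
$$\cN_XC=\cN_DC\oplus\cN_XD|_C$$
and choose a connection in~$P$.

Suppose $V$ is a $\T^2$-manifold with an invariant closed 2-form $\sigma$ and a moment map~$\mu$.
Minimal coupling produces a closed 2-form $\Omega(\sigma,\mu)$ on $P\times_{\T^2}V$, which depends linearly on $(\sigma,\mu)$.
The vertical and horizontal spaces are orthogonal with respect to this form.
It restricts to $\sigma$ on the former and to the pairing of $\mu$ with the curvature on the latter.
Thus, $\om|_C+\Omega(\sigma,\mu)$ is nondegenerate wherever $\sigma$ is nondegenerate and
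$|\mu|$ is less than a constant independent of~$V$.

By the equivariant Symplectic Neighborhood Theorem, a neighborhood of $C$ in $(X,\om)$ is of this form,
with $(V,\sigma)$ a small standard ball in $\C^2$, with $\mu(0)=0$, and with $D$ corresponding to the first coordinate axis.
Let $\pi\!:\ti V\lra V$ be the complex blowup at the origin.
The manifold $\ti X$ is obtained by replacing $V$ with~$\ti V$.

Choose a $\T^2$-invariant closed compactly supported real $(1,1)$-form $\rho_0$ on $\ti V$
which is positive on the exceptional curve.
It has a compactly supported moment map~$\mu_0$, because $\ti V$ is simply connected and has one end.
Let $\rho=\Omega(\rho_0,\mu_0)$.
For small $\de>0$, the form $\pi^*\sigma+\de\rho_0$ is K\"ahler and $\pi^*\mu+\de\mu_0$ is small.
Thus, $\pi^*\om+\de\rho$ is symplectic; this is the blowup form of~\cite{Mc}.

The proper transform of a coordinate axis in $\ti V$ projects isomorphically onto this axis,
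and so $\pi\!:\ti D\lra D$ is a diffeomorphism.
Let $E\subset\ti X$ be the exceptional divisor.
The complex Jacobian of $\ti V\lra V$ and the pullback of the second coordinate
both vanish to first order along the exceptional curve. Therefore,
$$c_1(\ti X)=\pi^*c_1(X)-\PD_{\ti X}(E), \qquad \PD_{\ti X}(\ti D)=\pi^*\PD_X(D)-\PD_{\ti X}(E).$$
Since $E$ meets $\ti D$ transversely along $C$, these identities imply~\eqref{blowup_e}.
\end{proof}

\subsection{Symplectic forms on a block}

\begin{proof}[{\bf\emph{Proof of Proposition~\ref{block_prp}}}]
Let $\varphi\!:\T^1\lra\R^{\ge0}$ be a smooth even function supported in~$I$ with
$\int\varphi=1$ and $\varphi(\frac14)>0$.
We set $\Phi(u)=\varphi(u_1)\varphi(u_2)$.
Let $b\!:U\lra\R^{\ge0}$ be a smooth even function which is supported in two small disks
around $\pm(\frac14,\frac14)$, on whose closures $\Phi>0$, and integrates to~1 over each of them.
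With $\al_i=\varphi(u_i)\nd u_i$, define
$$\be=b\,\nd u_{12}, \qquad
\theta=\al_1\wedge\nd x_1-\al_2\wedge\nd x_2, \qquad
\la=\al_1\wedge\nd x_2+\al_2\wedge\nd x_1\,.$$
These forms on $\T^2\times U$ are closed, compactly supported, and invariant under $(x,u)\lra(-x,-u)$.
They thus descend to~$R$.

The form $\be$ is a Thom form for the core.
The form $\la$ is Poincar\'e dual to a rational combination of the tori on which one of $x_1,x_2$ is constant
and one of $u_1,u_2$ equals $\pm\frac14$.
Its class is therefore rational.
By a direct computation,
\begin{gather*}
\theta^2=\la^2=2\Phi\,\nd x_{12}\wedge\nd u_{12}, \qquad \theta\wedge\la=0,\\
\theta\wedge\nd x_{12}=\theta\wedge\nd u_{12}=\la\wedge\nd x_{12}=\la\wedge\nd u_{12}=0.
\end{gather*}
Since $\T^2\times U\lra R$ is a double cover, this establishes the first claim.

By the same identities, the square of~\eqref{block_e} is
$$2\Big(s^6pq+r^2s^2\big(\Phi-sp\ka\,b\big)+t^2\Phi\Big)\nd x_{12}\wedge\nd u_{12}\,.$$
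The function $\Phi$ is nonnegative and is bounded away from zero on the support of~$b$.
Thus, there is $s_0>0$ so that $\Phi-sp\ka b\ge0$ for all $s\in(0,s_0]$.
This establishes the second claim.
\end{proof}

\section{Proof of Proposition~\ref{sum_prp}}
\label{sum_sec}

We follow the construction of symplectic manifolds with a given fundamental group in~\cite{Go}.
The rational elliptic surfaces used there are replaced by Kummer surfaces, which contain blocks.

\subsection{Symplectic sums along tori}

A \textsf{canonical divisor} in a symplectic manifold $X$ is the oriented zero set $\Delta$
of a transverse section of the canonical line bundle~$K_X$.
In particular, $c_1(X)=-\PD_X(\Delta)$.

\begin{lmm}\label{sum_lmm}
Suppose $X$ and $Y$ are closed connected symplectic $2n$-manifolds and
a torus $F=\T^{2n-2}$ with a constant symplectic form is symplectically embedded in both with trivial normal bundle.
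Suppose also that $K_Y$ is trivial, $Y-F$ is simply connected, and
$\Delta\subset X$ is a canonical divisor disjoint from~$F$.
There is a symplectic sum $X'$ of $X$ and $Y$ along $F$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item its symplectic form agrees with the original ones outside of given neighborhoods of~$F$;
\item $\chi(X')=\chi(X)+\chi(Y)$, and $\pi_1(X')$ is the quotient of $\pi_1(X)$ by
the normal closure of the image of $\pi_1(F)$;
\item the union of $\Delta$ and two parallel copies of $F$ is a canonical divisor in~$X'$.
\end{enumerate}
\end{lmm}

\begin{proof}
Fix a trivialization $\zeta$ of $K_F$, a trivialization $\xi_Y$ of $K_Y$, and a section $\xi_X$ of $K_X$
defining~$\Delta$.
Since $K_X|_F=K_F\otimes(\cN_XF)^*$, the sections $\xi_X$ and $\zeta$ determine a framing of $\cN_XF$.
Similarly, $\xi_Y$ and $\zeta$ determine a framing of $\cN_YF$.
We use these framings to identify neighborhoods of $F$ in $X$ and $Y$ symplectically with
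the product of $F$ and a small disk in~$\C$.
On these neighborhoods, $\xi_X$ and $\xi_Y$ are homotopic to $\zeta\wedge\nd z$ through nowhere zero sections.

We obtain $X'$ by gluing $X-F$ to $Y-F$ by $\textnormal{id}_F\times\psi$, where $\psi$ is an area-preserving
diffeomorphism of the punctured disk which reverses both polar coordinates.
The first claim is immediate.
The second follows from $\chi(F)=0$ and van Kampen's theorem.

The section $\psi^*\nd z$ has winding number $-2$ with respect to $\nd z$, as does $\nd(1/z)$.
Thus, $\xi_X$ and $\xi_Y$ can be joined across the neck by a section $f(z)\zeta\wedge\nd z$,
where $f$ has winding numbers $0$ and $-2$ on the outer and inner boundaries of an annulus, respectively.
Such a function can be chosen with exactly two zeros, both transverse and positive.
\end{proof}

We apply this lemma with two classical manifolds~$Y$.
For $n=2,3$, let $E$ be an elliptic curve with an automorphism of order~$n$ fixing the origin.
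Denote by $Y_n$ the blowup of the quotient $E^n/\Z_n$ by the diagonal action at its singular points.
There are 16 such points if $n=2$ and 27 if $n=3$;
each is replaced by $\P^{n-1}$ with normal bundle $\mathcal O(-n)$.
The canonical bundle of $Y_n$ is trivial, and
$$\chi(Y_2)=-\tfrac{16}{2}+16\cdot2=24, \qquad \chi(Y_3)=-\tfrac{27}{3}+27\cdot3=72.$$

Take a product of constant area forms, of arbitrary areas, on~$E^n$.
By the usual gluing of $U(n)$-invariant potentials, $Y_n$ has a K\"ahler form which agrees with it
outside of arbitrarily small neighborhoods of the exceptional divisors.
If $z\in E$ is away from the fixed points, the image of $E^{n-1}\times\{z\}$ is then
a torus in $Y_n$ with a constant symplectic form and trivial normal bundle.
We call it a \textsf{fiber}.

The manifold $Y_n$ is simply connected, because the orbifold fundamental group of $E^n/\Z_n$
is generated by elements with fixed points in~$\C^n$.
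The proper transform of the image of $\{0\}^{n-1}\times E$ is a sphere meeting each fiber transversely at one point.
It follows that the complement of a fiber is simply connected as well.
Finally, $Y_2$ contains a block whose core is a fiber,
and there are fibers disjoint from the closure of this block.

\subsection{The manifolds $B$ and $Z$}

The proof of \cite[Theorem~4.1]{Go} provides a closed surface $\Sigma$ of genus $g\ge1$,
a small perturbation of a product symplectic form on $\T^2\times\Sigma$, and disjoint symplectic tori
$$S_0=\T^2\times\{z_0\},~S_1,\ldots,S_m\subset\T^2\times\Sigma$$
with trivial normal bundles and with the following property.
The quotient of $\pi_1(\T^2\times\Sigma)$ by the normal closure of the images of the groups $\pi_1(S_j)$
is isomorphic to~$G$.
By adding parallel copies of $S_0$ to this collection, we can assume that $24(m+1)\ge M$.
Another $2g-2$ parallel copies of $S_0$ form a canonical divisor disjoint from all~$S_j$.

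Let $B$ be obtained by applying Lemma~\ref{sum_lmm} to each $S_j$ and a suitably scaled copy of~$Y_2$,
using a fiber disjoint from the closure of the block.
Then $\pi_1(B)\approx G$ and $\chi(B)=24(m+1)$.
The $m+1$ blocks survive in~$B$, and the parallel copies of $S_j$ are homologous in $B$ to the core $T_j$
of the $j$-th block. Thus,
$$c_1(B)=-2g\,\PD_B(T_0)-2\sum_{j=1}^m\PD_B(T_j).$$
This establishes Proposition~\ref{sum_prp}\ref{B_it}.

We now rescale $B$ so that $T_0$ has area~3.
Choose distinct fibers $S_0',\ldots,S_k'$ in the zeroth copy of $Y_2$ which are disjoint from
the gluing region, the canonical divisor, and the closure of the block.
They are isotopic in $B$ to a parallel copy of~$S_0$, and so $\pi_1(S_i')$ has trivial image in~$\pi_1(B)$.

Give $\T^2$ area~1.
Let $Z$ be obtained from $B\times\T^2$ by applying Lemma~\ref{sum_lmm} to $S_i'\times\T^2$ and a copy of $Y_3$
for each $i=1,\ldots,k$.
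Then $\pi_1(Z)\approx G$ and $\chi(Z)=72k$.
The blocks of $B$ determine blocks in $Z$ with cores $F_j=T_j\times\T^2$, and
\begin{equation}\label{c1Z_e}
c_1(Z)=-(2g+2k)\PD_Z(F_0)-2\sum_{j=1}^m\PD_Z(F_j).
\end{equation}
The torus $F=S_0'\times\T^2$ has the required properties.

It remains to show that $Z$ is not uniruled.
Let $J$ be a compatible almost complex structure on $Z$ for which every $F_j$ is an almost complex submanifold.
Since $\pi_2(F_j)=0$, no non-constant $J$-holomorphic sphere is contained in~$F_j$.
By~\eqref{c1Z_e} and positivity of intersections, $\langle c_1(Z),A\rangle\le0$ for the degree $A$ of every such sphere.

After a generic perturbation of $J$ away from the tori $F_j$, all simple $J$-holomorphic spheres are regular;
see \cite[Section~3.2]{MS}.
The unparametrized simple spheres of degree~$A$ then form a manifold of dimension $2\langle c_1(Z),A\rangle\le0$.
There are thus only countably many of them, and some point of $Z$ lies on no non-constant $J$-holomorphic sphere.
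Therefore, all genus~0 Gromov-Witten invariants of $Z$ of nonzero degree with a point insertion vanish.
This establishes Proposition~\ref{sum_prp}\ref{Z_it}.

\section{Examples and applications}
\label{eg_sec}

\subsection{Blowups of $\P^3$ and $\T^6$}

If $c_1(X)$ is dual to a single hypersurface, Proposition~\ref{block_prp} is not needed.

\begin{proof}[{\bf\emph{Proof of Theorem~\ref{ruled_thm}\ref{P3_it}}}]
Let $S\subset\P^3$ be the Fermat quartic and $w$ be the restriction to $S$ of the Fubini-Study form
in the hyperplane class.
Since $S$ has Picard number~20, the real and imaginary parts of its holomorphic 2-form span
a rational plane in $H^2(S;\R)$.
By Yau's theorem and Moser's argument, $w$ is the pullback of a Ricci-flat K\"ahler form by a diffeomorphism
isotopic to the identity.
Thus, $S$ has a hyperk\"ahler metric with complex structures $J_1,J_2,J_3$ and K\"ahler forms $w_1,w_2,w_3$
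such that $w_1=w$ and $\eta\equiv\gamma w_2$ has integer periods for some $\gamma>0$.
The pair $(w,\eta)$ is definite, and $w\wedge\eta=0$.

The form $w+\eta$ is an integral K\"ahler form for the complex structure
$$J=\frac{J_1+\gamma J_2}{\sqrt{1+\gamma^2}}\,.$$
By the theorems of Kodaira and Bertini, $k[w+\eta]$ is Poincar\'e dual to a smooth connected
$J$-holomorphic curve $C_k\subset S$ for every sufficiently large $k\in\Z^+$.
Since $w$ tames~$J$, this curve is a symplectic surface in~$\P^3$.

Let $(X,\om)$ be a small blowup of $\P^3$ along $C_k$ as in Proposition~\ref{blowup_prp}
and $D$ be the proper transform of~$S$.
By~\eqref{blowup_e}, $c_1(X)=\PD_X(D)$ and the class $c_1(\cN_XD)$ is represented by
$$\nu=(4-k)w-k\eta.$$
The pair $(w,\nu)$ is definite, and so is $(\om|_D,\nu)$ if the blowup is small enough.
With $\tau$ as in Proposition~\ref{infl_prp}, the forms $\om_s=s\om+(1-s)\tau$ are symplectic for $s\in(0,1]$
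and $[\om_0]=c_1(X)$.
Let $e=\int_S\eta^2>0$. Then
$$c_1(X)^3=\int_S\nu^2=4(k-4)^2+k^2e, \qquad b_3(X)=b_1(C_k)=k^2(4+e)+2;$$
the last equality is the adjunction formula.
Both numbers are positive and tend to infinity with~$k$.
\end{proof}

\begin{eg}\label{T6_eg}
Let $Z=\T^4\times\T^2$ with the symplectic form $w+\nd u_{12}$, where $w=3\,\nd x_{12}+\nd x_{34}$,
and let $F=\T^4\times\{0\}$.
For $d\in\Z^+$, the surface $C_1\subset F$ in the proof of Theorem~\ref{main_thm} has genus $d+1$.
The class $-\PD_F(C_1)$ is represented by
$$\nu=-\big(2\,\nd x_{12}+d\,\nd x_{13}+\nd x_{42}\big).$$
The three numbers in~\eqref{gram_e} are now $6$, $-2$, and $2d$, and so the pair $(w,\nu)$ is definite.

The forms $\be$ and $\theta$ lift from $R$ to $\T^4\times U\subset Z$, and the lift of $\be$ represents $2\,\PD_Z(F)$.
On a small blowup $(X,\om)$ of $Z$ along~$C_1$, the forms
$$s^3\om+\tau+s\,\theta-\tfrac12\be$$
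are therefore symplectic and deformation equivalent to $\om$ for small $s>0$.
Their limit represents $c_1(X)$.
Thus, $X$ is weak Fano with $c_1(X)^3=2d$.
Since $\pi_2(Z)=0$, it is not uniruled by~\cite{HLR}.
\end{eg}

\subsection{Implications for monotone manifolds}

Suppose $\om$ is deformation equivalent to a monotone form.
Then $\langle c_1(X),A\rangle>0$ for every $A\ne0$ which is the degree of a nonzero Gromov-Witten invariant of any genus.
This condition can also be met by weak Fano six-manifolds that are far from Fano threefolds.
The forms below are of the type considered in~\cite{Ka}.

\begin{prp}\label{GW_prp}
For every $\ell\in\Z^+$, there exists a weak Fano $S^2$-bundle $X_\ell\lra\T^4$ with $c_1(X_\ell)^3=4\ell^2$ such that
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item the limiting form $\om_0$ is symplectic outside of a smooth real hypersurface;
\item $\langle c_1(X_\ell),A\rangle>0$ whenever $A\ne0$ is the degree of a nonzero Gromov-Witten invariant of any genus.
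\end{enumerate}
\end{prp}

\begin{proof}
Let $\la=\nd x_{12}+\nd x_{34}$ and $\theta=\nd x_{13}+\nd x_{42}$; this is a definite pair on~$\T^4$.
We construct $X_\ell$ as above~\eqref{bundle_e} from a circle bundle with $\nd\al=\ell\la$ and set
$$\om_s=s\,\theta+\nd(t\al)=\nd t\wedge\al+(s\,\theta+t\ell\la).$$
This form is nondegenerate wherever $(s,t)\ne(0,0)$, which gives the first claim.
As before, $[\om_0]=c_1(X_\ell)$ and $c_1(X_\ell)^3=2\ell^2\int\la^2=4\ell^2$.

The constant complex structures on $\T^4$ tamed by $\theta$ form a nonempty open set.
A very general such structure $\mathfrak j$ has no nonzero integral $(1,1)$-classes and thus no compact curves.
Let $J$ be the sum of the horizontal lift of $\mathfrak j$ and the standard complex structure on the fibers.
It is tamed by $\om_s$ for large~$s$, and the projection to $(\T^4,\mathfrak j)$ is holomorphic.
Thus, every connected $J$-holomorphic curve lies in a fiber.
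Since $c_1(X_\ell)$ evaluates to~2 on the fibers, the second claim follows.
\end{proof}

We do not know whether the degeneracy of $\om_0$ can be removed.

\begin{qsn}
Is the symplectic form on $X_\ell$ deformation equivalent to a monotone form for some~$\ell$?
\end{qsn}

Since $\pi_1(X_\ell)=\Z^4$, a positive answer would produce a monotone six-manifold
not diffeomorphic to a Fano threefold.
By~\cite{LP}, such a form could not admit a nontrivial Hamiltonian circle action.
A negative answer would exhibit a point in the closure of a symplectic cone which is kept out of the cone
neither by its volume nor by the areas of the curve classes detected by Gromov-Witten invariants.

All our examples have $c_1c_2\ge0$, and the non-uniruled ones have $c_1c_2=0$.
The reason is that Proposition~\ref{block_prp} subtracts only tori, on which $c_2$ vanishes.

\begin{qsn}
Is there a weak Fano symplectic six-manifold with negative Todd genus?
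Is every weak Fano symplectic six-manifold with positive Todd genus uniruled?
\end{qsn}

\end{document}
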